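\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\obj}{\mathrm{obj}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\E}{\mathbb{E}}

\title{A Sharp Criterion for Tur\'an Graphs to Have the Most Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lazebnik conjectured that for $q\ge r\ge 2$, the Tur\'an graph $T_r(n)$ has more proper $q$-colorings than any other graph with the same numbers of vertices and edges. The conjecture has been proved for some pairs $(r,q)$ and disproved for others. We decide it for every pair when $n$ is large. Write $q=mr+u$ with $0\le u<r$. We show that:
\begin{itemize}
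\item If $\frac{u(r-u)}{r}\le \frac{2\ln (m+1)}{\ln(1+1/m)}$, then the conjecture holds for all sufficiently large $n$.
\item Otherwise, another graph has exponentially more colorings than $T_r(n)$.
\end{itemize}
In particular, for large $n$ the conjecture holds whenever $r\le 8$, its first counterexample is $(r,q)=(9,13)$, and for a given $r$ the last counterexample has $q=(\frac18+o(1))r^2/\ln r$.

We view the problem as a birthday problem with a constraint on the collision probability, and locate its worst case through the Karush--Kuhn--Tucker (KKT) conditions. To obtain an exact result, we also prove a bound on the number of colorings of a graph with $b$ edges that has the optimal exponent and holds for every $b$.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.} Let $P_G(q)$ be the number of proper colorings of a graph $G$ with colors from $[q]$. Linial \cite{Linial} and Wilf \cite{Wilf} independently asked which graphs maximize $P_G(q)$ when the numbers of vertices and edges are given. A central case is that of $n$ vertices and $t_r(n)$ edges, where $t_r(n)$ counts the edges of the balanced complete $r$-partite graph $T_r(n)$. Lazebnik conjectured (see \cite{LPW}) that $T_r(n)$ is the unique maximizer whenever $q\ge r\ge2$.

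For large $n$, this was proved for $q=r+1$ \cite{LPW,LPS,LT}, for $r\mid q$ \cite{Norin}, and for $r=2$ with $q\ge5$ odd \cite{Fuentes}. Ma and Naves \cite{MN} showed that it is false in general. They gave counterexamples for $r\ge10$ and $r+3\le q\le 2r-7$, and, for large $r$, further ones with $q$ up to about $r^2/(200\ln r)$. They also proved an approximate version, up to $o(n^2)$ edges, for $q\le r+2$ and for large $r$ with $q\ge100r^2/\ln r$. This left open which pairs $(r,q)$ satisfy the conjecture.

\paragraph{From colorings to a birthday problem.} Loh, Pikhurko and Sudakov \cite{LPS} reduced the asymptotic question to a finite program. Let $\alpha$ be a probability vector indexed by the nonempty subsets of $[q]$. Let $M_{AB}=1$ if $A\cap B\neq\emptyset$ and $M_{AB}=0$ otherwise. The program is
\begin{equation}\label{eq:program}
\text{maximize }\ \obj(\alpha)=\sum_A\alpha_A\ln|A|\quad\text{subject to}\quad \col(\alpha)=\alpha^{T}M\alpha\le 1/r .
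\end{equation}
Here $\col(\alpha)$ is the probability that two random sets drawn from $\alpha$ collide. We call a maximizer a {\bf solution} and write $\opt$ for its value. The graph $G_\alpha(n)$ has a cluster $V_A$ of $\alpha_An+O(1)$ vertices for each $A$ in the support of $\alpha$. Two clusters are completely joined when their sets are disjoint, and there are no other edges.

A partition of $[q]$ into $r$ sets whose sizes differ by at most one is {\bf balanced}. A {\bf Tur\'an vector} gives weight $1/r$ to each set of a balanced partition.

\paragraph{Splitting off one color.} Take a balanced partition and turn one color of a large set into a set of its own. The extra set lowers the collision probability, and the savings can be spent on moving weight towards the remaining large sets. We show that this one modification decides the conjecture: if it does not beat the Tur\'an vector, then no graph beats $T_r(n)$.

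\paragraph{Main results and techniques.} Our first result is the classification.

\begin{theorem}[Main result 1]\label{thm:main1}
Let $q\ge r\ge2$ and write $q=mr+u$ with $0\le u<r$.
\begin{itemize}
\item If $\frac{u(r-u)}{r}\le\frac{2\ln(m+1)}{\ln(1+1/m)}$, then for all sufficiently large $n$, the graph $T_r(n)$ has more $q$-colorings than every other graph with $n$ vertices and $t_r(n)$ edges.
\item Otherwise, there is $\eps>0$ such that for all sufficiently large $n$, some graph with $n$ vertices and $t_r(n)$ edges has at least $e^{\eps n}$ times as many $q$-colorings as $T_r(n)$.
\end{itemize}
\end{theorem}

The threshold for $n$ is not explicit, and we make no claim about small $n$.

Our treatment of \eqref{eq:program} follows the approach of Hildebrant, Le, Ta and Vu \cite{HLTV} to a birthday problem with a quadratic collision constraint. They use the KKT conditions to show that the worst distribution takes very few distinct values, and then analyze that case directly. In our setting, the KKT conditions make the weights an affine function of the logarithms of the set sizes. A count of zeros then shows that the critical configuration uses only the sizes $1$, $m$ and $m+1$.

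Solving \eqref{eq:program} is not enough for an exact result. One can unbalance the parts of $T_r(n)$ slightly and compensate with $b$ edges inside the parts, where $b$ may be any positive integer. To rule this out, we need a sharp estimate that holds for every $b$. For an integer $a\ge2$, let
\[
D_a=\ln\frac{a}{a-1},\qquad L_a=\ln a,\qquad K_a=\frac{L_a}{D_a},\qquad c_a=2\sqrt{D_aL_a},
\]
and define
\[
\psi_a(b)=\max_{0\le s\le c_a}\Big(s\sqrt b-\frac{s^2}{2D_a^2}\Big)=
\begin{cases} D_a^2\,b/2 & \text{if } c_a\sqrt b\le 4K_a,\\ c_a\sqrt b-2K_a&\text{otherwise.}\end{cases}
\]

\begin{theorem}[Main result 2]\label{thm:main2}
For every $a\ge2$ there is $\eta_a>0$ such that every graph $H$ with $b\ge1$ edges satisfies
\[
P_H(a)\le a^{|V(H)|}\,e^{-\psi_a(b)-\eta_a}.
\]
\end{theorem}

\paragraph{Further consequences.} The criterion in Theorem \ref{thm:main1} reads $u(r-u)/r\le 2K_{m+1}$. The left side is at most $r/4$. The right side increases with $m$, equals $2$ for $m=1$, and exceeds $5$ for $m=2$. Hence, for large $n$, the conjecture holds for all $q$ when $r\le8$, and for $r=9$ it fails exactly when $q\in\{13,14\}$.

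Since $2K_{m+1}\sim2m\ln m$ and $u$ may be $\lfloor r/2\rfloor$, the largest $q$ for which it fails is $(\frac18+o(1))r^2/\ln r$. This replaces the constants $1/200$ and $100$ of \cite{MN} with the sharp one.

\paragraph{Related work.} The closest work is that of Ma and Naves \cite{MN}. They showed that the support of a solution is a partition of $[q]$, possibly together with the union of two of its sets, and they too used Lagrange multipliers. Lemma \ref{lem:rigid} is a variant of their theorem, and its proof borrows their second-order and color-exchange arguments. We include the proof because of a boundary case described in Appendix \ref{app:example}. The new step is Lemma \ref{lem:sizes}, which controls the sizes of the sets.

The constant $c_a$ is due to \cite{LPS}. There, the extremal sparse graphs are determined once $b$ exceeds a threshold that comes from the regularity lemma. That result shows that $c_a$ cannot be improved, but it does not cover all $b$. Section \ref{sec:exact} uses the stability method, as do \cite{LPS,Norin}.

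\paragraph{Preliminaries.} We use the following known results.

\begin{theorem}[{\cite[Theorem 3.3]{LPS}}, in the form of {\cite[Corollary 2.3]{MN}}]\label{thm:stability}
Fix $q\ge r\ge2$. If $G$ maximizes $P_G(q)$ among graphs with $n$ vertices and $t_r(n)$ edges, then up to isomorphism $G$ differs in $o(n^2)$ edges from $G_\alpha(n)$, for some solution $\alpha$ of \eqref{eq:program}.
\end{theorem}

\begin{theorem}[Sah, Sawhney, Stoner and Zhao \cite{SSSZ}]\label{thm:sssz}
If $H$ has no isolated vertices and has degrees $d_v$, then $P_H(a)\le\prod_{vw\in E(H)}P_{K_{d_v,d_w}}(a)^{1/(d_vd_w)}$.
\end{theorem}

\begin{theorem}[Local Motzkin--Straus inequality, see \cite{Bradac,MT}]\label{thm:ms}
Let $j_{vw}$ be the order of the largest clique of $H$ containing the edge $vw$. For all weights $x_v\ge0$,
\[
\sum_{vw\in E(H)}\frac{j_{vw}}{j_{vw}-1}\,x_vx_w\le\frac12\Big(\sum_vx_v\Big)^2 .
\]
\end{theorem}

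\emph{Notation.} In Sections \ref{sec:program} and \ref{sec:exact}, the symbols $D,L,K,c,\psi$ refer to $a=m+1$. Thus $D=\ln(1+1/m)$, $L=\ln(m+1)$, and $\frac{2}{2m+1}\le D<\frac1m$. We put
\[
\theta=u/r,\qquad W=u(r-u)/r,\qquad \tau=\ln m+\theta D .
\]
Every Tur\'an vector has objective $\tau$, so $\opt\ge\tau$. We write $e_A$ for the unit vector at $A$.

\paragraph{Organization.} Section \ref{sec:program} solves \eqref{eq:program} as far as we need and proves the second part of Theorem \ref{thm:main1}. Section \ref{sec:sparse} proves Theorem \ref{thm:main2}. Section \ref{sec:exact} proves the first part of Theorem \ref{thm:main1}. Elementary estimates are deferred to Appendix \ref{app:omitted}.

\section{Upper and Lower Bounds for the Birthday Problem}\label{sec:program}

\begin{proposition}\label{prop:program}
The following holds for the program \eqref{eq:program}.
\begin{itemize}
\item If $W<2K$, then the solutions are exactly the Tur\'an vectors.
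\item If $W=2K$, then $(r,q)\in\{(8,12),(9,12),(9,15)\}$ and $\opt=\tau$. Moreover, the support of every solution consists of singletons and pairwise disjoint $2$-element sets.
\item If $W>2K$, then $\opt>\tau$.
\end{itemize}
\end{proposition}

\subsection{An upper bound when $W\le 2K$}

\paragraph{Analysis.} Call a solution $\alpha$ {\bf rigid} if there is no $\xi\neq0$ such that $\alpha+t\xi$ is a solution for all small $|t|$. We start with the optimality conditions.

\begin{lemma}\label{lem:kkt}
Let $\alpha$ be a solution with support $S$, and let $d=M\alpha$.
\begin{enumerate}
\item[(a)] We have $\col(\alpha)=1/r$. No $A\in S$ can be enlarged without meeting a set of $S$ that is disjoint from $A$.
\item[(b)] If $d$ is constant on $S$, then $\alpha$ is a Tur\'an vector.
\item[(c)] Otherwise, there is $\sigma>0$ such that
\begin{equation}\label{eq:kkt}
\ln|B|\le\opt+\sigma(rd_B-1)\quad\text{for all }B\neq\emptyset,\text{ with equality for }B\in S .
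\end{equation}
Moreover, $\xi^TM\xi\ge0$ on the space $\mathcal V$ of vectors $\xi$ supported on $S$ with $\sum_A\xi_A=0$ and $d\cdot\xi=0$. If $\alpha$ is rigid, the inequality is strict for $\xi\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\col(\alpha)<1/r$, moving a little weight to $[q]$ increases the objective. An enlargement that meets no new set also increases the objective, and does not increase $\col$.

(b) Here $d_A=1/r$ on $S$. The sets containing a given color therefore have total weight at most $1/r$, so $\sum\alpha_A|A|\le m+\theta$. For positive integers $i$ we have $\ln i\le\ln m+D(i-m)$, with equality only at $m$ and $m+1$. Hence $\obj(\alpha)\le\tau$, and equality must hold. So all sizes are $m$ or $m+1$, and every color has weight exactly $1/r$. Then every set of $S$ that meets $A\in S$ contains each color of $A$. Thus $S$ is a balanced partition with weights $1/r$.

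(c) The gradients of the active constraints are $\mathbf 1$, $2d$ and $e_B$ for $B\notin S$. They are linearly independent, so the KKT conditions apply \cite[Chapter 12]{NW}. They give \eqref{eq:kkt} with $\sigma\ge0$, where the additive constant is found by averaging over $\alpha$. Taking $B=[q]$ shows that $\sigma>0$.

For $\xi\in\mathcal V$, the vector $\alpha+t\xi$ has objective $\opt$ by \eqref{eq:kkt}, and collision probability $1/r+t^2\xi^TM\xi$. The last two assertions follow from (a) and the definition of rigidity.
\end{proof}

If $\alpha$ is not rigid, then $\obj$ and $\col$ are constant on a line through $\alpha$. We can follow this line in both directions until a coordinate vanishes. By induction on the size of the support, \emph{every solution is a convex combination of rigid solutions}.

\begin{lemma}\label{lem:rigid}
A rigid solution that is not a Tur\'an vector is supported on a partition of $[q]$ into more than $r$ sets.
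\end{lemma}
\begin{proof}
Lemma \ref{lem:kkt}(c) applies. Suppose that two distinct sets of $S$ intersect; we call such sets neighbors. For neighbors $A,B$, the vector $f=e_B-e_A$ has $f^TMf=0$. Hence $f\notin\mathcal V$, and so $|A|\ne|B|$. Write $A\prec B$ if $A,B$ are neighbors and $|A|<|B|$, in which case $d\cdot f>0$.

Take two different pairs $A\prec B$ and $A'\prec B'$, with vectors $f$ and $f'$. Then $f/(d\cdot f)-f'/(d\cdot f')$ is a nonzero element of $\mathcal V$. Therefore $f^TMf'<0$, that is,
\begin{equation}\label{eq:pairs}
M_{BB'}+M_{AA'}<M_{AB'}+M_{A'B}.
\end{equation}
This fails if $A'=B$. So every set with a neighbor is either \emph{lower} (smaller than all its neighbors) or \emph{upper} (larger than all of them), and no color lies in three sets. By Lemma \ref{lem:kkt}(a), each color of a set with a neighbor lies in exactly two sets, since otherwise it could be added to that neighbor. In particular, an upper set has at least two neighbors.

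Suppose there are two upper sets $B,B'$. By \eqref{eq:pairs}, their sets of neighbors are nested, so they have two common neighbors $A,A'$. Let $t=\min(|A\cap B|,|A'\cap B'|)$. Move $t$ colors of $A\cap B$ from $B$ to $B'$, and $t$ colors of $A'\cap B'$ from $B'$ to $B$. This preserves all sizes, creates no new pair of neighbors, and destroys one. We obtain a solution with $\col<1/r$, which is impossible.

So there is one upper set $B$, and it is the disjoint union of its neighbors $A_1,\dots,A_p$, where $p\ge2$. Put $X_i=\exp(\sigma r\alpha_{A_i})$. Applying \eqref{eq:kkt} to the sets $A_i$, $B$ and $A_i\cup A_j$ gives
\[
\sum_iX_i=\prod_iX_i,\qquad X_i+X_j\le X_iX_j\quad(i\neq j).
\]
Order the $X_i$ increasingly. The inequality gives $X_1X_2\ge4$ and $X_i\ge2$ for $i\ge2$. If $p\ge3$, induction on the number of terms gives $\sum X_i<\prod X_i$. Hence $p=2$.

Let $g$ be the indicator vector of the $k$ sets in $S\setminus\{A_1,A_2\}$. Then $Mg=\mathbf 1$ on $S$. Counting $B$ together with $A_1$ divides $S$ into $k+1$ classes of pairwise intersecting sets. Since $B$ also meets $A_2$, we get $1/r=\col(\alpha)>1/(k+1)$. Thus $\kappa:=1/r-1/k\ge0$. With $f=e_B-e_{A_1}$, let
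\[
\xi=\alpha-\frac gk-\frac{\kappa}{d\cdot f}\,f .
\]
Then $\xi\in\mathcal V$, $\xi_{A_2}\neq0$, and $\xi^TM\xi=\kappa-2\kappa\le0$. This contradicts rigidity.

Hence the sets of $S$ are disjoint, and they cover $[q]$ by Lemma \ref{lem:kkt}(a). Their weights are not all equal and their squares sum to $1/r$, so $|S|>r$.
\end{proof}

The next lemma is where the criterion appears.

\begin{lemma}\label{lem:sizes}
If a solution is supported on a partition into $r+j$ sets with $j\ge1$, then $W\ge2K$. If also $m=1$ and $W=2$, then $\opt=\tau$ and all these sets have size $1$ or $2$.
\end{lemma}
\begin{proof}
We must show that $WD^2\ge2DL$. Let the sets have sizes $a_i$ and weights $\alpha_i>0$. By \eqref{eq:kkt}, the numbers $z_i=\ln a_i-\opt$ equal $\sigma(r\alpha_i-1)$. Since $\sum\alpha_i=1$ and $\sum\alpha_i^2=1/r$,
\[
\sum z_i=-j\sigma,\qquad\sum z_i^2=j\sigma^2,\qquad z_i>-\sigma .
\]
Write $\opt=\ln m+\theta'D$, and put
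\[
\eps=rD(\theta'-\theta)\ge0,\qquad Y=\sigma-\theta'D,\qquad x_i=\ln(m/a_i)=-z_i-\theta'D .
\]
Then $x_i<Y$, and every $x_i$ lies in $(-\infty,-D]\cup[0,\ln m]$. Define
\[
p(x)=x(x+D),\qquad s(x)=x-Dm(1-e^{-x}).
\]
Both functions are strictly convex and vanish at $-D$ and $0$, so both are nonnegative at each $x_i$. Using $\sum a_i=q$ and the two sums above,
\begin{equation}\label{eq:sums}
\sum s(x_i)=j(Y-Dm)-\eps,\qquad\sum p(x_i)=jY(Y+D)-r\theta'(1-\theta')D^2 .
\end{equation}
In particular, $Y\ge Dm$. Also $\theta'(1-\theta')\le\theta(1-\theta)+\theta'-\theta$. Therefore, for any $\rho\ge D$,
\begin{equation}\label{eq:master}
WD^2\ge jF_\rho(Y)-\sum_i\big(p(x_i)-\rho s(x_i)\big)+(\rho-D)\eps,
\qquad F_\rho(Y):=Y(Y+D)-\rho(Y-Dm).
\end{equation}
It remains to choose $\rho$.

\emph{The case $m\le2$.} Take $\rho=(2m+1)D\ge2$, so that $F_\rho(Y)=(Y-Dm)^2+m(m+1)D^2$. The function $p-\rho s$ is concave on $(-\infty,-D]$. It vanishes at $-D$, where its derivative is $\rho(D(m+1)-1)-D\ge0$. So $p(x_i)\le\rho s(x_i)$ whenever $a_i\ge m$.

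For $m=1$ we get $WD^2\ge j(2D^2+(Y-D)^2)+2D\eps$, and $L=D$. This gives $W\ge2$. If $W=2$, then $Y=D$ and $\eps=0$, so all $s(x_i)$ vanish by \eqref{eq:sums}. This proves the second assertion.

For $m=2$, let $N$ be the number of singletons. Put $s_1=s(\ln2)=0.2876\ldots$ and $\kappa=p(\ln2)-5Ds_1=0.1782\ldots$. Since $j(Y-2D)\ge Ns_1$,
\[
WD^2\ge6jD^2+N^2s_1^2/j-N\kappa .
\]
For $j=1$, the right side is smallest at the integer $N=1$, because $1<\kappa/s_1^2<3$. Its value there is exactly $2DL$. For $j\ge2$, it is at least $j(6D^2-\kappa^2/(4s_1^2))>1.7>2DL$.

\emph{The case $m\ge3$.} For $x^*>0$, let $\rho(x^*)=p(x^*)/s(x^*)>x^*+D$. The function $p-\rho(x^*)s$ has a positive third derivative. Hence its only zeros are $-D$, $0$ and $x^*$, and they are simple. It tends to $+\infty$ as $x\to+\infty$, so it is nonpositive on $(-\infty,-D]\cup[0,x^*]$. By \eqref{eq:master},
\begin{equation}\label{eq:zeros}
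WD^2\ge jF_{\rho(x^*)}(Y)\qquad\text{whenever } x^*>0 \text{ and } x^*\ge\max_ix_i .
\end{equation}
Let $\rho_1=\rho(\ln m)$. We have $s(\ln m)=L-Dm$, and $L+D<\rho_1\le2L+D$ by Appendix \ref{app:estimates}. Moreover,
\[
F_{\rho_1}(Y)=2DL+(Y-L)(Y+L+D-\rho_1).
\]
There are four subcases.
\begin{itemize}
\item If $Y\ge L$, then $F_{\rho_1}(Y)\ge2DL$.
\item If $j\ge2$ and $\ln m\le Y<L$, then $F_{\rho_1}(Y)\ge2DL-D(2L+D-\rho_1)\ge DL$.
\item If $j\ge2$ and $Y<\ln m$, take $x^*=Y$. Then
\[
F_{\rho(Y)}(Y)=\rho(Y)Dme^{-Y}\ge Dm(Y+D)e^{-Y}\ge DL .
\]
The last step uses that $(Y+D)e^{-Y}$ decreases when $Y+D\ge1$, and $Y+D\ge D(m+1)>1$.
\item If $j=1$ and $Y<L$, define $x^*\in[0,\ln m]$ by $s(x^*)=Y-Dm$. Then $x_i\le x^*$ for all $i$, by \eqref{eq:sums}. Put $t=me^{-x^*}\in[1,m]$, so that $Y=x^*+Dt$. By \eqref{eq:zeros},
\[
WD^2\ge Y(Y+D)-p(x^*)=D\big(2t\ln(m/t)+Dt(t+1)\big).
\]
(If $x^*=0$, then all $p(x_i)$ and $s(x_i)$ vanish, and we use \eqref{eq:master} instead.) The right side equals $2DL$ at $t=1$. It increases with $t$, since $\ln(m/t)\ge1-t/m$ and $D(t+\frac12)\ge t/m$.
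\end{itemize}
In every subcase, $WD^2\ge2DL$.
\end{proof}

\paragraph{Putting it all together.} Suppose $W<2K$. By Lemmas \ref{lem:rigid} and \ref{lem:sizes}, every solution is a convex combination of Tur\'an vectors. It therefore has $d_A\ge1/r$ for all $A$. Since $\sum\alpha_Ad_A=1/r$, Lemma \ref{lem:kkt}(b) shows that it is a Tur\'an vector.

Suppose $W=2K$. For $m\ge2$, the number $K$ is irrational, because $m$ and $m+1$ are coprime. So $m=1$ and $(u-2)(r-u-2)=4$, which gives the three listed pairs. By the same two lemmas, $\opt=\tau$ and every solution uses only sets of size $1$ and $2$.

Finally, suppose that the support $S$ of such a solution contains $C=\{x,y\}$ and $C'=\{x,y'\}$ with $y\neq y'$. Then Lemma \ref{lem:kkt}(c) applies, and $f=e_C-e_{C'}\in\mathcal V$ has $f^TMf=0$. As $M$ is positive semidefinite on $\mathcal V$, we get $\xi^TMf=0$ for all $\xi\in\mathcal V$. So $(Mf)_A$ depends only on $|A|$ for $A\in S$, and takes at most two values. By Lemma \ref{lem:kkt}(a), some set of $S$ contains $y$ and misses $C'$, and some set contains $y'$ and misses $C$. On these two sets and on $C$, the vector $Mf$ takes the values $1$, $-1$ and $0$. This contradiction completes the first two parts of Proposition \ref{prop:program}.

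\subsection{A lower bound when $W>2K$}

Here $u\ge1$. In a balanced partition, split a set of size $m+1$ into sets of sizes $m$ and $1$. Let $a_i$ be the $r+1$ resulting sizes, and put $z_i=\ln a_i-\tau$ and $\sigma=\tau+D$. Then
\[
\sum z_i=-\sigma,\qquad Q:=\sum z_i^2=\tau^2+D^2(W+2\theta-1)=\sigma^2+D^2(W-2K)>\sigma^2 .
\]
Take $\alpha_i$ proportional to $1+\sigma z_i/Q$, which is positive because $z_i\ge-\tau$. Then $\obj(\alpha)=\tau$ and
\[
\col(\alpha)=\frac1{r+1-\sigma^2/Q}<\frac1r .
\]
Moving a little weight from the singleton to a largest set gives a vector $\alpha'$ with $\obj(\alpha')>\tau$ and $\col(\alpha')<1/r$. This finishes the proof of Proposition \ref{prop:program}.

For large $n$, the graph $G_{\alpha'}(n)$ has more than $t_r(n)$ edges and at least $e^{\obj(\alpha')n-O(1)}$ colorings. Deleting the surplus edges loses no coloring. On the other hand, the parts of $T_r(n)$ receive disjoint sets of colors, so $T_r(n)$ has $O(e^{\tau n})$ colorings. This proves the second part of Theorem \ref{thm:main1}.

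\section{Counting Colorings of a Graph with $b$ Edges}\label{sec:sparse}

In this section, we prove Theorem \ref{thm:main2}. We fix $a$ and drop it from the notation. For a graph $H$ with $b$ edges, let
\[
\Lambda(H)=|V(H)|\ln a-\ln P_H(a),\qquad z=c\sqrt b .
\]
Isolated vertices do not affect $\Lambda$, and deleting edges does not increase it. We have $\psi(b)=z^2/(8K)$ for $z\le4K$, and $\psi(b)=z-2K$ otherwise. The function $\psi$ is concave with $\psi(0)=0$, so it is subadditive.

For $a=2$, we may assume by subadditivity that $H$ is connected, and also that it is bipartite. It then has at least $2\sqrt b$ vertices, so $\Lambda(H)\ge z-\ln2$. Since $K=1$ and $z\ge2\ln2$, this exceeds $\psi(b)+0.4$. From now on, $a\ge3$ and $C=2K/3$.

\subsection{A bound from the degrees}

\begin{lemma}\label{lem:degrees}
If $b\ge1$, $Z\ge4C$ and $c^2\sum_{vw\in E(H)}d_vd_w\le bZ^2$, then $\Lambda(H)\ge z^2(Z-C)/Z^2$.
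\end{lemma}
\begin{proof}
Let $J$ be the number of distinct values among $s$ independent uniform colors. Then $e^{-\Lambda(K_{s,t})}=\E(1-J/a)^t$. For real $t'\ge t$, Jensen's inequality gives
\[
e^{-\Lambda(K_{s,t})t'/t}\le\E(1-J/a)^{t'}\le\sum_{i=1}^{a-1}\binom ai\Big(\frac ia\Big)^s\Big(1-\frac ia\Big)^{t'}\le e^{C-c\sqrt{st'}} .
\]
The last step uses the AM--GM inequality, together with $\ln\frac ai\ln\frac a{a-i}\ge DL$ and $2^a-2\le e^C$ (Appendix \ref{app:estimates}).

Put $\rho=C/Z\le1/4$ and $\omega=c\sqrt{st}/Z$. We have shown that
\[
\frac{\Lambda(K_{s,t})}{st}\ge\frac{c^2}Z\max_{y\ge\omega}\Big(\frac1y-\frac\rho{y^2}\Big).
\]
This maximum is at least $1-\rho-(\frac12-\rho)(\omega^2-1)$. Indeed, for $\omega\le1/2$, the choice $y=1/2$ gives $2-4\rho\ge\frac32-2\rho$. For $\omega\ge1/2$, the choice $y=\omega$ exceeds the claimed bound by
\[
\frac{(\omega-1)^2}{2\omega^2}\big((1-2\rho)(\omega+1)^2-1\big)\ge0 .
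\]
Theorem \ref{thm:sssz} says that $\Lambda(H)\ge\sum_{vw}\Lambda(K_{d_v,d_w})/(d_vd_w)$. The average of $\omega^2$ over the edges is at most $1$, so $\Lambda(H)\ge bc^2(1-\rho)/Z$.
\end{proof}

The degrees of the neighbors of a vertex sum to at most $2b$, and to at most $b$ if $H$ is triangle-free. Thus $\sum_{vw}d_vd_w$ is at most $2b^2$ in general, and at most $b^2$ in the triangle-free case. Taking $Z=z$ or $Z=\max(\sqrt2z,4C)$ in Lemma \ref{lem:degrees} gives
\begin{align}
\Lambda(H)&\ge z-2K/3&&\text{if $H$ is triangle-free and } z\ge4C,\label{eq:trifree}\\
\Lambda(H)&\ge z/\sqrt2-K/3&&\text{if }z\ge2\sqrt2\,C,\label{eq:mid}\\
\Lambda(H)&\ge9z^2/(32K)&&\text{if }z\le2\sqrt2\,C.\label{eq:small}
\end{align}

\subsection{The optimal exponent for graphs with triangles}

The next lemma removes the factor $\sqrt2$ from \eqref{eq:mid}. The idea is that a smallest counterexample must be nearly triangle-free.

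\begin{lemma}\label{lem:sharp}
Every graph satisfies $\Lambda(H)\ge z-23K/12$.
\end{lemma}
\begin{proof}
Let $H$ be a counterexample with the fewest vertices. It is $a$-colorable and has no isolated vertices. Since $\Lambda\ge0$, we have $z>23K/12>2\sqrt2\,C$. Then \eqref{eq:mid} shows that $z>5.4K$.

Let $\chi$ be a uniformly random proper coloring. Let $A_v$ be the set of colors that appear on no neighbor of $v$. Define
\[
f_v=\E\ln\frac a{|A_v|}\le L,\qquad\Gamma=\sum_vf_v,\qquad o_{vw}=\E|A_v\cap A_w| .
\]
We will use that $\ln\frac a{a-i}\ge iD$ for integers $0\le i<a$.

\emph{Deleting a vertex.} We have $P_{H-v}(a)\ge P_H(a)\,\E(1/|A_v|)$. By Jensen's inequality and the minimality of $H$,
\[
f_v\le\Lambda(H)-\Lambda(H-v)<z-c\sqrt{b-d_v}.
\]
Rearranging and squaring gives $c^2d_v>f_v(2z-f_v)\ge f_v(2z-L)$. We sum over $v$, and use $L<0.41K$ and $z>5.4K$, to get
\begin{equation}\label{eq:gamma}
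\Gamma<\frac{2z^2}{2z-L}\le z+K/4 .
\end{equation}

\emph{Recoloring a neighbor.} Fix $v$. Given $\chi$, a neighbor $w$ and a color $\gamma\in A_v\cap A_w$, recolor $w$ with $\gamma$. In the resulting proper coloring $\chi'$, the vertex $w$ is the only neighbor of $v$ with color $\gamma$. So the pair $(\chi',\gamma)$ determines $w$, and it arises from at most $|A_w|-1\le a-2$ colorings $\chi$. Hence
\[
\sum_{w\sim v}o_{vw}\le(a-2)\,\E(a-|A_v|)\le(a-2)f_v/D,
\]
and summing over $v$ gives
\begin{equation}\label{eq:overlap}
\sum_{vw\in E(H)}o_{vw}\le\frac{(a-2)\Gamma}{2D}.
\end{equation}

\begin{claim}\label{claim:edge}
Let $vw$ be an edge and let $j=j_{vw}\le a$. Put $\lambda=D$ if $j=2$, and $\lambda=3D(j-1)/j$ if $j\ge3$. Then $f_vf_w\ge\lambda(L-o_{vw})$.
\end{claim}
\begin{proof}
Write $o=o_{vw}$ and $L'=L-o$, and assume $f_v\le f_w$. A clique of order $j$ through $vw$ excludes $j-1$ colors from $A_v$, and $j-2$ colors from $A_v\cup A_w$. Hence $f_v\ge(j-1)D\ge\lambda$, and by Jensen's inequality,
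\begin{equation}\label{eq:union}
e^{-f_v}+e^{-f_w}\le1-(j-2-o)/a .
\end{equation}
Suppose $f_vf_w<\lambda L'$. Then $\lambda\le f_v\le f_w<L'\le L$. By Appendix \ref{app:estimates}, $\lambda e^{-\lambda}\le Le^{-L}$. Since $xe^{-x}$ is unimodal, also $\lambda e^{-\lambda}\le L'e^{-L'}$.

Let $\kappa=\sqrt{\lambda L'}$, define $t_1$ by $\kappa e^{t_1}=L'$, and put $h(t)=\exp(-\kappa e^t)+\exp(-\kappa e^{-t})$. We have $h'(t)\le0$ exactly when $t-\kappa\sinh t\ge0$. The latter function is concave on $[0,t_1]$ and vanishes at $0$. It is nonnegative at $t_1$, because $\lambda e^{-\lambda}\le L'e^{-L'}$. So $h$ is nonincreasing on $[0,t_1]$.

Choose $t\in[0,t_1]$ with $\kappa e^t=\max(f_w,\kappa)$. Then $f_w\le\kappa e^t$ and $f_v<\kappa e^{-t}$. Therefore
\[
e^{-f_v}+e^{-f_w}>h(t)\ge h(t_1)=e^{-L'}+e^{-\lambda}\ge\frac{1+o}a+1-\frac{j-1}a,
\]
which contradicts \eqref{eq:union}.
\end{proof}

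Let $b_\triangle$ be the number of edges that lie in a triangle. Theorem \ref{thm:ms} with $x_v=f_v$, together with Claim \ref{claim:edge} and \eqref{eq:overlap}, gives
\[
DL(2b+b_\triangle)\le\tfrac12\Gamma^2+\tfrac32(a-2)\Gamma .
\]
We have $a-2\le K/2$ by Appendix \ref{app:estimates}. So by \eqref{eq:gamma},
\[
c^2(b+b_\triangle/2)\le\big(\Gamma+\tfrac32(a-2)\big)^2\le(z+K)^2 .
\]
Among the $b_\triangle$ triangle edges, keep a bipartite subgraph with at least half of them and delete the rest. The resulting graph $H'$ is triangle-free, and its number of edges $b'$ satisfies
\[
c^2b'\ge2z^2-(z+K)^2\ge(z-5K/4)^2,
\]
as $z>5.4K$. Since $z-5K/4>4C$, \eqref{eq:trifree} gives $\Lambda(H)\ge\Lambda(H')\ge z-5K/4-2K/3$. This is a contradiction.
\end{proof}

\paragraph{Putting it all together.} For $z\ge4K$, Lemma \ref{lem:sharp} gives $\Lambda(H)\ge\psi(b)+K/12$. On the interval $2\sqrt2\,C\le z\le4K$, the bound \eqref{eq:mid} minus $z^2/(8K)$ is concave in $z$ and exceeds $0.4K$ at both ends. For smaller $z$, \eqref{eq:small} gives $\Lambda(H)\ge\psi(b)+5c^2/(32K)$. This proves Theorem \ref{thm:main2}.

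\section{The Exact Result}\label{sec:exact}

In this section, $W\le2K$, so that $\opt=\tau$. Let
\[
\Phi(n_1,\dots,n_r)=\sum_{(C_1,\dots,C_r)}\ \prod_i|C_i|^{n_i},
\]
where the sum is over the ordered balanced partitions of $[q]$. Write $\Phi(n)$ for its value at the part sizes of $T_r(n)$. Counting the colorings that use all of $C_i$ on the $i$th part, and applying the AM--GM inequality, we get
\begin{equation}\label{eq:turan}
P_{T_r(n)}(q)\ge(1-o(1))\Phi(n),\qquad\Phi(n)\ge\binom ru\frac{q!}{(m+1)!^u\,m!^{r-u}}\,e^{\tau n}.
\end{equation}

\subsection{The gain from unbalanced parts}

Unbalancing the parts at a cost of $\beta$ edges gains at most what Theorem \ref{thm:main2} charges for $\beta$ edges.

\begin{lemma}\label{lem:gain}
Let $n_1+\dots+n_r=n$ and $\beta=t_r(n)-\sum_{i<j}n_in_j$. Then $\Phi(n_1,\dots,n_r)\le e^{\psi(\beta)}\Phi(n)$.
\end{lemma}
\begin{proof}
We may assume $\beta>0$. Write the part sizes of $T_r(n)$ as $\lfloor n/r\rfloor+x_i$ with $x_i\in\{0,1\}$, placing the ones at the largest $n_i$. Let $y_i=n_i-\lfloor n/r\rfloor-x_i$ and $\mu=x\cdot y$. Then $\sum y_i=0$, $\mu\ge0$ and $\|y\|^2=2(\beta-\mu)$. Put
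\[
h(\lambda)=\ln\sum_{U\subseteq[r],\,|U|=u}\exp\big(Dx(U)+\lambda y(U)\big),
\]
where $x(U)=\sum_{i\in U}x_i$, and similarly for $y$. We must show that $h(D)-h(0)\le\psi(\beta)$.

Draw $U$ with probability proportional to its term in this sum. Since $\|\mathbf 1_U-\theta\mathbf 1\|^2=W$,
\[
h'(\lambda)=\E\,y(U)\le\sqrt{2K}\,\|y\|=2\sqrt{K(\beta-\mu)}\le2\sqrt{K\beta}-\mu\sqrt{K/\beta}.
\]
By Newton's inequalities, the indicators $I_i$ of the events $i\in U$ have nonpositive covariances. Their sum is constant, so
\[
h''(\lambda)=-\sum_{i<j}\mathrm{Cov}(I_i,I_j)(y_i-y_j)^2\le2\sum_iy_i^2\,\mathrm{Var}(I_i)\le\beta-\mu .
\]
At $\lambda=0$, the probability that $i\in U$ depends only on $x_i$, and its two values differ by at most $\tanh(D/2)\le D/2$. Hence $h'(0)\le D\mu/2$.

Use the last two bounds on $[0,\lambda]$ and the first on $[\lambda,D]$. This gives
\[
h(D)-h(0)\le\frac{\lambda^2\beta}2+2(D-\lambda)\sqrt{K\beta}+\mu(D-\lambda)\Big(\frac\lambda2-\sqrt{K/\beta}\Big).
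\]
For $\lambda=\min(D,2\sqrt{K/\beta})$, the last term is nonpositive and the first two sum to $\psi(\beta)$.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{thm:main1}}

Suppose the statement fails for infinitely many $n$. For each such $n$, take a maximizer $G$ that is not isomorphic to $T_r(n)$. By Theorem \ref{thm:stability} and compactness, we may pass to a subsequence on which $G$ differs in $o(n^2)$ edges from $G_\alpha(n)$ for one fixed solution $\alpha$. Let $S$ be its support. The clusters have sizes $|V_A|=\alpha_An+o(n)$.

\paragraph{Palettes.} A {\bf palette} is a family $(C_A)_{A\in S}$ of nonempty color sets such that $C_A\cap C_{A'}=\emptyset$ whenever $A\cap A'=\emptyset$. Moving each weight $\alpha_A$ to $C_A$ gives a feasible vector, so $\sum\alpha_A\ln|C_A|\le\tau$. The palette is {\bf optimal} if equality holds.

Fix $\delta>0$. Given a palette, let the {\bf list} $B_v$ consist of the colors $\gamma$ such that $v$ has fewer than $\delta n$ neighbors in every cluster $V_A$ with $\gamma\in C_A$.

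\begin{claim}\label{claim:lists}
All but $o(e^{\tau n})$ proper colorings of $G$ respect the lists of some optimal palette.
\end{claim}
\begin{proof}
Take $\delta_0>0$ much smaller than $\delta$. For a proper coloring $\chi$, let $C_A$ be the set of colors used at least $\delta_0n$ times on $V_A$. This is a palette, because only $o(n^2)$ edges of $G_\alpha(n)$ are missing from $G$. At most $q2^q\delta_0n$ vertices are colored outside the set assigned to their cluster. These vertices and their colors can be chosen in at most $e^{\eps_0n}$ ways, where $\eps_0\to0$ as $\delta_0\to0$. So the non-optimal palettes contribute $o(e^{\tau n})$ colorings.

Suppose the palette is optimal and $\chi(v)\notin B_v$. Then at least $\delta n/2$ of the remaining vertices lose the color $\chi(v)$. The number of such colorings is at most $e^{(\tau+\eps_0+o(1))n}(1-1/q)^{\delta n/2}=o(e^{\tau n})$.
\end{proof}

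\paragraph{The case where $\alpha$ is a Tur\'an vector.} As clusters, take a partition $V_1,\dots,V_r$ with the largest number of cross edges. It has $o(n^2)$ edges inside the parts. Since $G$ has $t_r(n)$ edges, $o(n^2)$ cross pairs are missing and $|V_i|=n/r+o(n)$. The optimal palettes are the ordered balanced partitions. Set $\delta=1/(4r)$.

Let $X$ be the set of vertices that miss at least $n/(2r)$ vertices outside their own part. Then $|X|=o(n)$, and $B_v\subseteq C_i$ for $v\in V_i\setminus X$.

If a vertex had $\delta n$ neighbors in its own part, it would have that many in every part, by the choice of the partition. Its list would then always be empty, and Claim \ref{claim:lists} would contradict \eqref{eq:turan}. So each vertex of $X$ has degree at most $(1-1/r)n-n/(4r)+o(n)$. With $n'=n-|X|$, it follows that $G-X$ has at least $t_r(n')+|X|n/(5r)$ edges.

Let $b$ be the number of edges of $G-X$ inside the parts. Let $\beta$ be the quantity of Lemma \ref{lem:gain} for the sizes $|V_i\setminus X|$. Then
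\[
b-\beta\ge|X|n/(5r).
\]
If $b=0$, this forces $X=\emptyset$, $\beta=0$ and $G\cong T_r(n)$. So $b\ge1$.

We apply Theorem \ref{thm:main2} inside each part that contains an edge. Such a part has no coloring if $|C_i|=1$. For $m\ge2$ we have $\psi_m\ge\psi_{m+1}$, since $c_a$ and $D_a$ decrease with $a$ (Appendix \ref{app:estimates}). By subadditivity of $\psi$, Lemma \ref{lem:gain} and $\Phi(n')\le\Phi(n)$, there is $\eta=\eta(m)>0$ such that
\[
P_G(q)\le q^{|X|}e^{-\eta-\psi(b)+\psi(\beta)}\,\Phi(n)+o(e^{\tau n}).
\]
Now $\psi'(b)=\min(D^2/2,\,c/(2\sqrt b))$ and $b=o(n^2)$, so $n\psi'(b)\to\infty$. By concavity, for large $n$,
\[
\psi(b)-\psi(\beta)\ge(b-\beta)\psi'(b)\ge|X|\ln q .
\]
Thus $P_G(q)\le(e^{-\eta}+o(1))\Phi(n)<P_{T_r(n)}(q)$, a contradiction.

\paragraph{The three boundary pairs.} Suppose $\alpha$ is not a Tur\'an vector. By Proposition \ref{prop:program}, $m=1$ and $(r,u)\in\{(8,4),(9,3),(9,6)\}$.

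An optimal palette yields a solution $\alpha'$. By Lemma \ref{lem:kkt}(a), the sets $C_A$ have the same intersection pattern as the sets $A$. So they have the same values $d_A$, which are not all equal. Both solutions use only the sizes $1$ and $2$, so \eqref{eq:kkt} gives $|C_A|=|A|$. The $2$-element sets of $S$ are disjoint, so the palette is the image of $S$ under a permutation of the colors. Hence there are at most $q!$ optimal palettes.

Fix one of them, let $\delta$ be small, and assume that all lists are nonempty. All but $o(n)$ vertices have the same neighbors in $G$ as in $G_\alpha(n)$, up to $o(n)$ exceptions. Such a vertex $v\in V_A$ has $B_v=C_A$, by Lemma \ref{lem:kkt}(a). So the distribution $\alpha''$ of the lists tends to $\alpha'$.

Call an edge a \emph{conflict} if the lists of its ends intersect, and let $b$ be the number of conflicts. By the definition of the lists, each vertex is in at most $2^q\delta n$ conflicts. So the conflicts contain a matching of size at least $b/(2^{q+1}\delta n)$.

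All other edges join disjoint lists, so $\col(\alpha'')\le1/r+(2b+r)/n^2$. We can restore feasibility by moving weight $O((b+r)/n^2)$ from a set of $\alpha'$ with larger $d$ to one with smaller $d$. Hence $\obj(\alpha'')\le\tau+R(b+r)/n^2$, where $R$ depends only on $\alpha$.

Under a uniformly random choice from the lists, the edges of the matching are monochromatic independently, each with probability at least $1/q^2$. So the number of proper colorings that respect the lists is at most
\[
\exp\Big(\tau n+\frac{R(b+r)}n-\frac b{2^{q+1}q^2\delta n}\Big)\le(1+o(1))e^{\tau n},
\]
provided that $\delta$ is small in terms of $R$ and $q$. By Claim \ref{claim:lists}, $P_G(q)\le(1+o(1))\,q!\,e^{\tau n}$.

By \eqref{eq:turan}, $T_r(n)$ has at least $(1-o(1))\binom ru2^{-u}q!\,e^{\tau n}$ colorings. In the three cases, $\binom ru2^{-u}$ equals $70/16$, $84/8$ and $84/64$. Each exceeds $1$, and this contradiction completes the proof of Theorem \ref{thm:main1}. \qed

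\appendix

\section{Omitted Proofs and Examples}\label{app:omitted}

\subsection{Elementary estimates}\label{app:estimates}

\paragraph{The function $\varphi(x)=\ln x\ln(1-x)$.} Using $-\ln y\le(1-y)/y$ twice,
\[
\varphi''(x)=-\frac{\ln(1-x)}{x^2}-\frac2{x(1-x)}-\frac{\ln x}{(1-x)^2}\le0 .
\]
So $\varphi$ is concave and symmetric about $1/2$. Hence $\varphi(i/a)\ge\varphi(1/a)=D_aL_a$ for $1\le i\le a-1$, and $c_a$ is nonincreasing for $a\ge2$.

\paragraph{The bounds on $\rho_1$ for $m\ge3$.} We have $\rho_1=L\ln m/(L-Dm)$. Thus
\[
\rho_1-L=\frac{LD(m-1)}{L-Dm}>D .
\]
For $m\ge7$, we have $L>2$ and $\rho_1<L^2/(L-1)<2L$. For $m=3,4,5,6$, the values of $\rho_1$ are below $2.92,\ 3.12,\ 3.28,\ 3.42$. The values of $2L+D$ are above $3.06,\ 3.44,\ 3.76,\ 4.04$.

\paragraph{The constants in Section \ref{sec:sparse}.} Let $a\ge3$. Then $L/K=D<0.41$ and $K>(a-1)\ln a$.

For $a\ge4$, this gives $2K/3>a\ln2$. For $a=3$, we have $2K/3>1.8>\ln6$. So $2^a-2\le e^C$ in all cases.

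The inequality $a-2\le K/2$ follows from $\ln a\ge2-2/(a-1)$. This is clear for $a\ge8$, and is checked directly for $3\le a\le7$.

\paragraph{The inequality $\lambda e^{-\lambda}\le Le^{-L}$ in Claim \ref{claim:edge}.} Put $y=(a-1)D<1$. Since $j\le a$, we have $\lambda\le3y/a<1$. As $xe^{-x}$ increases on $[0,1]$, it suffices to show that $3ye^{-3y/a}\le\ln a$.

For $a=3,\dots,7$, the left side is below $1.09,\ 1.36,\ 1.57,\ 1.74,\ 1.87$, respectively. Each of these is below $\ln a$.

For $a\ge8$, the left side is at most $3e^{-x}$ with $x=3/a$. The function $3e^{-x}+\ln x$ increases on $(0,3/8]$, and its value at $3/8$ is below $1.09<\ln3$. Hence $3e^{-3/a}\le\ln a$.

\subsection{An example regarding Lemma \ref{lem:rigid}}\label{app:example}

Rigidity cannot be dropped from Lemma \ref{lem:rigid}. Let $(r,q)=(8,12)$. Give weight $3/48$ to $\{1,2\}$, and weight $2/48$ to each of $\{1\}$ and $\{2\}$. Give weight $5/48$ to each of $\{3\},\dots,\{6\}$, and weight $7/48$ to each of $\{7,8\}$, $\{9,10\}$ and $\{11,12\}$. Then
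\[
\col(\alpha)=\frac{(49-8)+100+147}{48^2}=\frac18,\qquad\obj(\alpha)=\frac{\ln2}2=\tau,
\]
so $\alpha$ is a solution by Proposition \ref{prop:program}. Its support is a partition into $r+1$ sets together with the union of two of them. At this density, Theorem 3.1 in the arXiv version of \cite{MN} lists the extra union only for partitions into $r$ sets. This is why we prove Lemma \ref{lem:rigid} directly.

\end{document}
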